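\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Supersingular Hecke modules as Frobenius matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hs}{{\mathcal H}^{\sharp}}
\newcommand{\bD}{{\bf D}}
\newcommand{\Gal}{{\rm Gal}(\overline{F}/F)}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\res}{{\rm res}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\oT}{\overline{T}}
\newenvironment{pf}{\par{\sc Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
For a finite extension $F/{\mathbb Q}_p$, Grosse-Kl\"onne constructed an exact
and fully faithful functor from supersingular modules over the mod $p$
pro-$p$-Iwahori Hecke algebra of ${\rm GL}_{d+1}(F)$, and more generally from
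$\sharp$-supersingular modules over a covering of this algebra, to
representations of $\Gal$. We give a short proof of this theorem, for all $F$
and $d$ and for the same functor. The Frobenius of the
$(\varphi,\Gamma)$-module is an explicit polynomial whose coefficients are
Hecke operators. Morphisms are described by one congruence, which we solve by
Nakayama's lemma and one differentiated braid relation.
\end{abstract}

\tableofcontents

\vspace{0.6cm}
\begin{center}{\Large{\bf Introduction}}\end{center}

Fix a finite extension $F$ of ${\mathbb Q}_p$ with residue field $\Fq$, a finite
field $k\supset\Fq$ and an integer $d\ge1$. The supersingular modules over the
pro-$p$-Iwahori Hecke $k$-algebra $\cH$ of ${\rm GL}_{d+1}(F)$, introduced by
Vign\'eras \cite{vig}, are the Hecke counterparts of the supercuspidal mod $p$
representations of this group. Grosse-Kl\"onne attached Galois representations
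to them, first for $F={\mathbb Q}_p$ in \cite{gkduke} and then for all $F$ in
\cite{gk}.

Write ${\rm Mod}_{ss}(\cH)$ for the category of supersingular $\cH$-modules
which are unions of finite dimensional submodules. Write ${\rm Rep}(\Gal)$ for
the category of projective limits of finite dimensional continuous
$k$-representations of $\Gal$, with continuous morphisms. Dimensions are taken
in ${\mathbb Z}_{\ge0}\cup\{\infty\}$. The main theorem of \cite{gk} has two
forms. The first is this.\medskip

{\bf Theorem A:} (Grosse-Kl\"onne) {\it The category ${\rm Mod}_{ss}(\cH)$
admits a contravariant functor $V$ to ${\rm Rep}(\Gal)$ which is exact, fully
faithful and preserves dimensions.}\medskip

The second form concerns an algebra $\Hs$ with the same generators as $\cH$ and
weaker relations. Its $\sharp$-supersingular modules form a category
${\rm Mod}_{ss}(\Hs)$, of which ${\rm Mod}_{ss}(\cH)$ is a full
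subcategory.\medskip

{\bf Theorem A$^{\sharp}$:} (Grosse-Kl\"onne) {\it The functor $V$ extends to
${\rm Mod}_{ss}(\Hs)$, with the same three properties.}\medskip

The proof in \cite{gk} passes through a torsion $k[[t]]$-module $\Delta(M)$,
defined by generators and relations. It has four main steps. The exactness of
$\Delta$ is established by analysing the relations. Next, $\Delta(M)$ is
recovered from $V(M)$ by a Lubin-Tate version of Colmez's theory \cite{col} of
the lattices $\bD^{\natural}$ and $\bD^{\sharp}$. Then a part of the Hecke
action is recovered from $\Delta(M)$, and finally the whole action is recovered
from this part. The last two steps are inductions along a composition series
which require carefully chosen lifts of eigenvectors. We know of no other
proof. The later papers \cite{ps23}, \cite{schmidt}, \cite{dupre} place the
resulting bijection between simple objects in a geometric setting.

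Our aim is to prove both theorems without these four steps. The only result we
quote is the equivalence between Galois representations and Lubin-Tate
$(\varphi,\Gamma)$-modules.

Here is the argument. There are orthogonal idempotents $P_0,\ldots,P_{q-1}$ in
$\cH$ with sum $1$. For $M$ of finite dimension we let Frobenius act on $M((t))$
through the matrix
$$C=\Big(T_s-\sum_{j=1}^{q-1}t^jP_j\Big)T_{\omega}.$$
(For $\Hs$ the term $T_s$ is spread over several powers of $t$.) The matrix
$A=t^{q-1}C^{-1}$ is again a polynomial, and $C(0)$ is nilpotent. A geometric
series then shows that morphisms of $\varphi$-modules correspond to $k$-linear
maps $f$ with
$$(Cf-fC)A\equiv0\pmod{t^q}.$$
The same series produces the action of $\Gamma$. Exactness and the dimension
formula are evident from this construction. For full faithfulness we must see
that the derivation $x\mapsto xf-fx$ vanishes. By Nakayama's lemma we may reduce
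its values modulo the annihilator of the standard supersingular modules. After
this reduction, comparing coefficients in the congruence shows that it kills the
$P_j$. One braid relation shows that it kills $T_{\omega}$, and the congruence
then shows that it kills $T_s$.

Several ingredients come from earlier work. The polynomial $A$ is a
transcription of the relations defining $\Delta(M)$ in \cite{gk}, and the insight
that the braid relations for $T_s^2$ control $T_{\omega}$ is due to section 3 of
that paper. Obtaining the $\Gamma$-action from a Frobenius matrix by successive
approximation is the method of Wach \cite{wach}; see also \cite{blz}. A
nilpotence condition in the limiting height $q-1$ goes back to Fontaine and
Laffaille \cite{fl}. Differentiated braid relations are the usual tool for
computing extensions of simple Hecke modules, as in \cite{fay} and \cite{abe}.
What we add is the direct description of the $(\varphi,\Gamma)$-module and the
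proof of Proposition \ref{criterion}, which replaces the reconstruction
procedure.

The proofs of Theorems A and A$^{\sharp}$ end with section \ref{secfull}. In
section \ref{seccomp} we check that our functor is isomorphic to the one of
\cite{gk}. We do not revisit the classification of its values on standard
modules (Theorem B there). It is also asserted in \cite{gk} that the functor
stays exact when the $\sharp$-condition is dropped. An example in section
\ref{seccomp} shows that this side assertion fails.\medskip

{\bf Notations:} Choose a uniformizer $\pi$ of ${\mathcal O}_F$. For
$a\in{\mathcal O}_F$ let $[a](t)=at+\cdots$ be multiplication by $a$ on the
Lubin-Tate group with $[\pi](t)=\pi t+t^q$. Let $\Gamma={\mathcal O}_F^{\times}$,
and let $\overline{\gamma}\in\Fq^{\times}$ be the class of $\gamma\in\Gamma$. The
substitutions $\varphi(t)=t^q$ and $\gamma(t)=[\gamma](t)$ define commuting
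$k$-linear actions on $k((t))$. We use the same letters for the induced actions
on $M((t))=M\otimes_kk((t))$, for any finite dimensional $k$-vector space $M$.

\begin{lem}\label{lt} In $k[[t]]$ we have
$\gamma(t)\equiv\overline{\gamma}t$ modulo $t^q$. If
$\gamma\in1+\pi^m{\mathcal O}_F$ with $m\ge1$, then $\gamma(t)\equiv t$ modulo
$t^{q^m}$.
\end{lem}

\begin{pf} Write $[\gamma](t)=\sum a_it^i$ in ${\mathcal O}_F[[t]]$. As
$[\gamma]$ commutes with $[\pi]$, we have $\pi a_i=\pi^ia_i$ for $i<q$. This
gives the first congruence. For the second, note that $[1+\pi^ma](t)$ is the sum,
in the formal group, of $t$ and $[a]([\pi^m](t))$, and that $[\pi^m](t)=t^{q^m}$
in $k[[t]]$.
\end{pf}

\section{Lubin-Tate $(\varphi,\Gamma)$-modules of small height}

{\bf Definition:} An {\it \'etale $\varphi$-module} is a finite dimensional
$k((t))$-vector space $\bD$ with a $\varphi$-semilinear endomorphism
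$\varphi_{\bD}$ whose image spans $\bD$. It is an {\it \'etale
$(\varphi,\Gamma)$-module} if it also carries a continuous semilinear action of
$\Gamma$ commuting with $\varphi_{\bD}$. Its dual $\bD^{\vee}$ is the
$k((t))$-linear dual, with the actions for which
$\bD^{\vee}\otimes\bD\to k((t))$ is equivariant.

\begin{satz}\label{equiv} (Fontaine \cite{fon}, Kisin-Ren \cite{kr}, Schneider
\cite{sch}) There is an exact, dimension preserving equivalence ${\bf V}$ from
\'etale $(\varphi,\Gamma)$-modules to finite dimensional continuous
$k$-representations of $\Gal$.\footnote{The references treat $k=\Fq$. The
general case follows by considering objects with a $k$-action, see \cite{ps19}.}
\end{satz}

{\bf Definition:} Let $M$ be a finite dimensional $k$-vector space and
$C\in\End_k(M)[[t]]$. We call $(M,C)$ {\it small} if $C(0)$ is nilpotent and
$CA=t^{q-1}$ for some $A\in\End_k(M)[[t]]$. Then also $AC=t^{q-1}$. We let
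$\bD(M,C)$ be the \'etale $\varphi$-module $M((t))$ with
$\varphi_{\bD}(x)=C\varphi(x)$.

\begin{lem}\label{rigid} Let $(M,C)$ and $(M',C')$ be small, and put
$L=\Hom_k(M,M')$. Every morphism of $\varphi$-modules
$X:\bD(M,C)\to\bD(M',C')$ lies in $L[[t]]$. The map $X\mapsto X(0)$ is a
bijection from the set of these morphisms to the set of $f\in L$ with
\begin{gather}(C'f-fC)A\equiv0\pmod{t^q}.\label{cong}\end{gather}
If (\ref{cong}) holds modulo $t^{q+r}$ with $r\ge0$, then $X\equiv f$ modulo
$t^{1+r}$.
\end{lem}

\begin{pf} A morphism is an element $X\in L((t))$ with $XC=C'\varphi(X)$, that
is, with $A'XC=t^{q-1}\varphi(X)$. Suppose that $X$ has leading term $t^{-m}x$
with $m\ge1$. Comparing valuations gives $q-1-qm\ge-m$, so $m=1$. The
coefficients of $t^{-1}$ then give $x=A'(0)xC(0)$. As $C(0)$ is nilpotent, we
get $x=0$, a contradiction.

Now write $X=f+tY$ with $f\in L$ and $Y\in L[[t]]$. The equation for $X$, in the
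form $t^{q-1}X=C'\varphi(X)A$, becomes
$$Y-\Theta(Y)=t^{-q}(C'f-fC)A,\qquad\mbox{where }\Theta(Y)=C'\varphi(Y)A.$$
The operator $\Theta$ maps $t^rL[[t]]$ into $t^{qr}L[[t]]$, and it is nilpotent
modulo $t$ because $C'(0)$ is nilpotent. Hence $1-\Theta$ is bijective on
$t^rL[[t]]$ for each $r\ge0$, with inverse $\sum_{n\ge0}\Theta^n$. The remaining
assertions follow.
\end{pf}

\begin{pro}\label{gamma} Let $(M,C)$ be small, and let $\rho$ be a
representation of $\Fq^{\times}$ on $M$ such that $C(t)\rho(z)=\rho(z)C(zt)$ for
all $z\in\Fq^{\times}$.

(a) There is a unique action of $\Gamma$ which makes $\bD(M,C)$ an \'etale
$(\varphi,\Gamma)$-module, preserves $M[[t]]$, and is given by
$\gamma\mapsto\rho(\overline{\gamma})$ modulo $t$.

(b) Let $(M',C',\rho')$ be a second such triple. A morphism of $\varphi$-modules
$X:\bD(M,C)\to\bD(M',C')$ commutes with $\Gamma$ if and only if $X(0)$
intertwines $\rho$ and $\rho'$.
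\end{pro}

\begin{pf} For $\gamma\in\Gamma$ the pair $(M,\gamma(C))$ is small, since
$\gamma(t)/t$ is a unit. A $\gamma$-semilinear map
$Z\circ\gamma:\bD(M,C)\to\bD(M',C')$ commutes with Frobenius exactly when $Z$ is
a morphism $\bD(M,\gamma(C))\to\bD(M',C')$. By Lemma \ref{rigid} such a map is
integral and is determined by its reduction modulo $t$. By Lemma \ref{lt},
$$C\rho(\overline{\gamma})-\rho(\overline{\gamma})\gamma(C)
=\rho(\overline{\gamma})\big(C(\overline{\gamma}t)-C(\gamma(t))\big)
\equiv0\pmod{t^q}.$$
So there is a unique $\gamma_{\bD}=Z_{\gamma}\circ\gamma$ commuting with
$\varphi_{\bD}$ and with $Z_{\gamma}(0)=\rho(\overline{\gamma})$. The maps
$\gamma_{\bD}\gamma'_{\bD}$ and $(\gamma\gamma')_{\bD}$ agree modulo $t$, hence
are equal. Comparing $X\gamma_{\bD}$ with $\gamma_{\bD'}X$ in the same way gives
(b). For $\gamma\in1+\pi^m{\mathcal O}_F$ the displayed congruence holds modulo
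$t^{q^m}$. Thus $Z_{\gamma}\equiv1$ modulo $t^{q^m-q+1}$, and the action is
continuous.
\end{pf}

\section{The Hecke algebras and their supersingular modules}

The definitions in this section are those of \cite{gk}, section 2, in condensed
notation.

\subsection{The algebras $\cH$ and $\Hs$}

Let $\oT=(\Fq^{\times})^{d+1}$. Let $s$ act on $\oT$ by exchanging the first two
coordinates, and put $\omega(z_0,\ldots,z_d)=(z_1,\ldots,z_d,z_0)$. For
$z\in\Fq^{\times}$ put
$$e^*(z)=(z,1,\ldots,1),\qquad\alpha^{\vee}(z)=(z,z^{-1},1,\ldots,1).$$
The group algebra $k[\oT]$ has the basis $(T_{\theta})_{\theta\in\oT}$. For
$j\in{\mathbb Z}/(q-1)$ put $e_j=-\sum_zz^{-j}T_{\alpha^{\vee}(z)}$. These are
orthogonal idempotents with sum $1$, and $T_{\alpha^{\vee}(z)}e_j=z^je_j$.

We consider $k$-algebras generated by $k[\oT]$, an element $T_s$, a unit
$T_{\omega}$ and its inverse. We write $x^{(r)}=T_{\omega}^rxT_{\omega}^{-r}$,
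also when $x$ lies in a bimodule. The following relations will occur:
\begin{gather}
T_{\theta}T_{\omega}=T_{\omega}T_{\omega\theta}\quad(\theta\in\oT),\qquad
T_s^2=-e_0T_s=-T_se_0,\label{basic}\\
T_{\theta}T_s=T_sT_{s\theta},\label{swap}\\
\left\{\begin{array}{ll}
x^{(d+1)}=x,&\\
xx^{(1)}x=x^{(1)}xx^{(1)}&\mbox{if }d>1,\\
xx^{(r)}=x^{(r)}x&\mbox{for }1<r<d.
\end{array}\right.\label{braid}
\end{gather}

{\bf Definition:} (a) The algebra $\cH$ is defined by (\ref{basic}), by
(\ref{swap}) for all $\theta$, and by (\ref{braid}) for $x=T_s$. This is the
presentation of the pro-$p$-Iwahori Hecke algebra which results from \cite{vig}.

(b) The algebra $\Hs$ is defined by (\ref{basic}), by (\ref{swap}) for those
$\theta$ whose coordinates have product $1$, by (\ref{braid}) for $x=T_s^2$, and
by the requirement that $T_s^2$ commute with $k[\oT]$.

\begin{lem}\label{quot} $\cH$ is a quotient of $\Hs$.
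\end{lem}

\begin{pf} In $\cH$ the element $E=T_s^2$ commutes with $k[\oT]$ and with
$T_{\omega}^{d+1}$. Fix $r$ and put $\varepsilon=e_0e_0^{(r)}$. Then
$\varepsilon T_s=-\varepsilon E=-E\varepsilon=T_s\varepsilon$, and likewise for
$T_s^{(r)}$ and $E^{(r)}$. If $w$ is a word of length $l$ in two letters, both
of which occur, it follows that
$$w(E,E^{(r)})=\varepsilon\,w(E,E^{(r)})=(-1)^l\varepsilon\,w(T_s,T_s^{(r)}).$$
So (\ref{braid}) for $T_s$ implies (\ref{braid}) for $E$.
\end{pf}

By (\ref{basic}), the elements
$$P_0=T_s^2,\qquad P_j=e_j\quad(0<j<q-1),\qquad P_{q-1}=e_0-T_s^2$$
of $\Hs$ are orthogonal idempotents with sum $1$. They commute with $k[\oT]$ and
satisfy $P_j^{(d+1)}=P_j$.

We say that $x\in\Hs$ has {\it weight} $a\in{\mathbb Z}/(q-1)$ if
$T_{e^*(z)}xT_{e^*(z)}^{-1}=z^ax$ for all $z$. This defines a grading of $\Hs$
and of each of its quotient algebras. Let $x_{\underline{a}}$ be the component
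of $x$ of weight $a$, and put
$$N_c=\sum_{j=1}^{q-2}(T_s)_{\underline{c-j}}\,P_j\qquad(0\le c\le q-2).$$
Thus $N_cP_j$ has weight $c-j$. We have $\sum_cN_c=T_s(1-e_0)$ and
$T_se_j=e_{-j}T_s$. Together with (\ref{basic}) this gives
\begin{gather}
T_s=\sum_cN_c-P_0,\qquad\Big(\sum_cN_c\Big)^2=0,\label{nsum}\\
N_cP_j=P_{q-1-j}N_c,\qquad N_cP_0=N_cP_{q-1}=0.\label{nswap}
\end{gather}

\subsection{Supersingular modules}

Let $\cH_{\rm aff}\subset\cH$ be the subalgebra generated by $k[\oT]$,
$T_{\omega}^{\pm(d+1)}$ and all $T_s^{(r)}$.\medskip

{\bf Definition:} (a) A character $\chi:\cH_{\rm aff}\to k$ is {\it
supersingular} if $\chi(T_s^{(r)})=0$ for some $r$, and if
$\chi(T_s^{(r')})=-1$ or $\chi(e_0^{(r')})=0$ for some $r'$. The module
$\cH\otimes_{\cH_{\rm aff}}\chi$ is then called {\it standard supersingular}.

(b) A module over $\cH$ or $\Hs$ is {\it supersingular} if it is a union of
finite dimensional submodules and each of its simple subquotients occurs in a
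standard supersingular module.

(c) A supersingular $\Hs$-module $M$ is {\it $\sharp$-supersingular}
if\footnote{In the notation of \cite{gk}, the space
$M^{\epsilon}_{\underline{a}}[1]$ lies in $P_0M$, and
$M^{\epsilon}_{\underline{a}}[0]$ lies in $P_jM$ with $j=q-1-\epsilon_1$. For $x$
in the latter space, $N_cx$ is the vector denoted there by
$(T_sx)_{\underline{c+\epsilon_1+a}}$.\label{dict}}
\begin{gather}N_cP_jM=0\qquad\mbox{whenever }c\ge j.\label{sharp}\end{gather}

In $\cH$ we have $T_{e^*(z)}T_sT_{e^*(z)}^{-1}=T_sT_{\alpha^{\vee}(z)}^{-1}$. So
$T_sP_j$ has weight $-j$ there, and $N_c=0$ for $c>0$. Hence every $\cH$-module
satisfies (\ref{sharp}). By Lemma \ref{quot}, ${\rm Mod}_{ss}(\cH)$ is therefore
a full subcategory of ${\rm Mod}_{ss}(\Hs)$.

Let $J\subset\Hs$ be the two-sided ideal of elements which kill every standard
supersingular module. A supersingular module of dimension $m$ is killed by $J^m$.

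\begin{lem}\label{ideal} The idempotents $P_j^{(r)}$ commute with each other
modulo $J$. The ideal $J$ contains all $N_c$, and it contains
$P_jP_j^{(1)}\cdots P_j^{(d)}$ for $j=0$ and for $j=q-1$.
\end{lem}

\begin{pf} The module $\cH\otimes_{\cH_{\rm aff}}\chi$ is spanned by the vectors
$T_{\omega}^r\otimes1$, on which $\cH_{\rm aff}$ acts through conjugates of
$\chi$. So it is killed by all commutators and all nilpotent elements of
$\cH_{\rm aff}$. In particular $\sum_cN_c\in J$ by (\ref{nsum}). Multiplying by
$P_j$ and taking weight components, we get $N_c\in J$. Finally, $P_0=T_s^2$ and
$P_{q-1}=e_0(1+T_s)$. The conditions on $\chi$ thus give $\chi(P_0^{(r)})=0$ and
$\chi(P_{q-1}^{(r')})=0$, and the same applies to the conjugates of $\chi$.
\end{pf}

\section{Derivations of $\Hs$}

A derivation from $\Hs$ to a bimodule is a $k$-linear map $\delta$ with
$\delta(xy)=\delta(x)y+x\delta(y)$. The next lemma is the place where the braid
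relations enter the proof of full faithfulness.

\begin{lem}\label{der} Let $Y$ be an $\Hs$-bimodule with $JY=YJ=0$, let
$\delta:\Hs\to Y$ be a derivation, and put
$\xi=\delta(T_{\omega})T_{\omega}^{-1}$. Suppose that
$$\delta(P_j)=0\ \mbox{ and }\ P_j\xi P_j=0\ \mbox{ for all }j,\qquad
P_0\xi P_{q-1}=0.$$
Then $\xi=0$.
\end{lem}

\begin{pf} Suppose $\xi\ne0$. Since $\sum_jP_j^{(m)}=1$ for each $m$, there are
products
$$u=\prod_{m=0}^dP_{i_m}^{(m)},\qquad v=\prod_{m=0}^dP_{j_m}^{(m)}$$
in $\Hs/J$ with $u\xi v\ne0$. The factors commute by Lemma \ref{ideal}. Extend
$i_m$ and $j_m$ to all $m\in{\mathbb Z}$ with period $d+1$. Call $m$ {\it
critical} if $i_m\ne j_m$ and $(i_m,j_m)\ne(0,q-1)$. If $m$ is not critical, the
hypothesis gives
\begin{gather}u\xi^{(m)}v=u(P_{i_m}\xi P_{j_m})^{(m)}v=0.\label{noncrit}\end{gather}
So $0$ is critical, and hence so is $d+1$. Let $r\le d+1$ be the least positive
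critical integer.

For critical $m$, put $\varepsilon_m=P_{j_m}$ if $j_m<q-1$, and
$\varepsilon_m=P_0+P_{q-1}=e_0$ if $j_m=q-1$. Then $P_{i_m}\varepsilon_m=0$,
$\varepsilon_mP_{j_m}=P_{j_m}$ and $\delta(\varepsilon_m)=0$. The idempotents
$a=\varepsilon_0$ and $b=\varepsilon_r^{(r)}$ therefore satisfy
\begin{gather}ua=ub=0,\qquad av=bv=v\qquad\mbox{in }\Hs/J.\label{uv}\end{gather}

We claim that $aba=bab$ in $\Hs$. If $a$ or $b$ lies in $k[\oT]$, they commute
and this is clear. Otherwise $a=P_0$ and $b=P_0^{(r)}$. The claim then follows
from (\ref{braid}), unless $d=r=1$. But in that case $ab\in J$ by Lemma
\ref{ideal}, which contradicts $abv=v\ne0$.

As $\delta(a)=0$, applying $\delta$ to $aba=bab$ gives
$$a\,\delta(b)\,a=\delta(b)\,ab+ba\,\delta(b).$$
Multiply by $u$ on the left and by $v$ on the right. By (\ref{uv}) the result is
$u\delta(b)v=0$. On the other hand, the Leibniz rule applied to
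$b=T_{\omega}^r\varepsilon_rT_{\omega}^{-r}$ gives
$$\delta(b)=\sum_{m=0}^{r-1}\big(\xi^{(m)}b-b\,\xi^{(m)}\big).$$
By (\ref{uv}), (\ref{noncrit}) and the choice of $r$, this yields
$u\delta(b)v=u\xi v\ne0$, a contradiction.
\end{pf}

\section{The functor}

In $\Hs[t]$ put
$$Q=\sum_{j=0}^{q-1}t^jP_j,\qquad Q'=\sum_{j=0}^{q-1}t^{q-1-j}P_j,\qquad
N=\sum_{c=0}^{q-2}t^cN_c,$$
\begin{gather}C=(N-Q)T_{\omega},\qquad A=-T_{\omega}^{-1}(N+Q').\label{ca}\end{gather}
For $z\in\Fq^{\times}$ put $\rho(z)=T_{e^*(z)}^{-1}$.

\begin{lem}\label{small} On a finite dimensional $\sharp$-supersingular module
$M$ the following hold.

(a) $CA=t^{q-1}$.

(b) $C(0)$ and $A(0)$ are nilpotent.

(c) $C(t)\rho(z)=\rho(z)C(zt)$ for all $z\in\Fq^{\times}$.
\end{lem}

\begin{pf} (a) We have $QQ'=t^{q-1}$, and $QN=NQ'$ by (\ref{nswap}). So
$CA=t^{q-1}-N^2$. The element $N_{c'}N_cP_j=N_{c'}P_{q-1-j}N_cP_j$ has weight
$c+c'$. By (\ref{sharp}) it vanishes on $M$ unless $c<j$ and $c'<q-1-j$. Thus on
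$M$ the polynomial $N^2$ has degree less than $q-1$, and its coefficients have
pairwise distinct weights. Their sum is zero by (\ref{nsum}), so each of them is
zero.

(b) Modulo $J$ we have $C(0)\equiv-P_0T_{\omega}$ and
$A(0)\equiv-T_{\omega}^{-1}P_{q-1}$. By Lemma \ref{ideal} the $(d+1)$-st powers
of both lie in $J$.

(c) We must show that the coefficient of $t^c$ in $C$ has weight $c$. By
(\ref{basic}) we have
$T_{e^*(z)}T_{\omega}T_{e^*(z)}^{-1}=T_{\alpha^{\vee}(z)}T_{\omega}$. So
$P_jT_{\omega}$ has weight $j$, and $N_cP_jT_{\omega}$ has weight $(c-j)+j=c$.
\end{pf}

{\bf Definition:} For $M$ as in Lemma \ref{small}, let $\bD(M)$ be $\bD(M,C)$
with the $\Gamma$-action of Proposition \ref{gamma}, and put
$$V(M)={\bf V}(\bD(M)^{\vee}).$$

An $\Hs$-linear map $f:M\to M'$ commutes with $C$ and $\rho$. By Proposition
\ref{gamma} (b), its $k((t))$-linear extension is a morphism $\bD(M)\to\bD(M')$.
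On underlying vector spaces the functor $\bD$ is $M\mapsto M\otimes_kk((t))$.
Hence $\bD$ and $V$ are exact and faithful and preserve dimensions.

\section{Full faithfulness}\label{secfull}

\subsection{A criterion for $\Hs$-linearity}

\begin{pro}\label{criterion} Let $M$ and $M'$ be finite dimensional
$\sharp$-supersingular modules. Let $f:M\to M'$ be a $k$-linear map which
commutes with all $T_{e^*(z)}$ and satisfies $(Cf-fC)A\equiv0$ modulo $t^q$. Then
$f$ is $\Hs$-linear.
\end{pro}

\begin{pf} In the $\Hs$-bimodule $\Hom_k(M,M')$, let $I$ be the sub-bimodule
generated by the elements $xf-fx$ with $x\in\Hs$. Put $Y=I/(JI+IJ)$, and let
$\delta:\Hs\to Y$ be the derivation which sends $x$ to the class of $xf-fx$. It
suffices to prove $\delta=0$. Indeed, then $I=JI+IJ$, and iterating this gives
$I=0$, because a power of $J$ kills $M$ and $M'$.

Apply $\delta$ to polynomials coefficientwise, and put
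$\xi=\delta(T_{\omega})T_{\omega}^{-1}$. The coefficients of $N$ lie in $J$, so
they kill $Y$ from both sides. The hypothesis therefore gives
$$\delta(C)A=\big(\delta(Q)+Q\xi-\delta(N)\big)Q'\equiv0\pmod{t^q}.$$
Multiply by $P_i$ on the left and by $P_j$ on the right. We have
$Q'P_j=t^{q-1-j}P_j$ and $\delta(N)P_j=\delta(NP_j)$. Applying $\delta$ to
$QP_j=t^jP_j$ gives $\delta(Q)P_j=(t^j-Q)\delta(P_j)$. We obtain
\begin{gather}
(t^j-t^i)P_i\delta(P_j)+t^iP_i\xi P_j\equiv P_i\delta(NP_j)\pmod{t^{j+1}}.
\label{key}
\end{gather}
By (\ref{sharp}), the right hand side involves only powers $t^c$ with $c<j$.

Take the coefficient of $t^j$ in (\ref{key}). For $i=j$ we get $P_j\xi P_j=0$.
For $i\ne j$ we get $P_i\delta(P_j)=0$. Since $\sum_j\delta(P_j)=\delta(1)=0$,
also $P_i\delta(P_i)=0$. Thus $\delta(P_j)=0$ for all $j$.

Next take $(i,j)=(0,q-1)$. As $NP_{q-1}=0$, formula (\ref{key}) now says
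$P_0\xi P_{q-1}=0$. So Lemma \ref{der} applies, and $\xi=0$.

The left hand side of (\ref{key}) is now known to vanish. The right hand side has
degree less than $j$, so it vanishes too. Summing over $i$ and $j$ gives
$\delta(N)=0$, whence $\delta(T_s)=0$ by (\ref{nsum}). Thus $\delta$ kills $T_s$
and $T_{\omega}^{\pm1}$, and by hypothesis it kills the $T_{e^*(z)}$. These
elements generate $\Hs$.
\end{pf}

\subsection{Proof of Theorems A and A$^{\sharp}$}

For an arbitrary $\sharp$-supersingular module $M$ put
$V(M)=\varprojlim V(M_i)$, where $M_i$ runs through the finite dimensional
submodules of $M$.

\begin{satz}\label{main} The contravariant functor
$V:{\rm Mod}_{ss}(\Hs)\to{\rm Rep}(\Gal)$ is exact, fully faithful and preserves
dimensions. The same holds for its restriction to ${\rm Mod}_{ss}(\cH)$.
\end{satz}

\begin{pf} For finite dimensional modules only fullness remains to be shown. By
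Theorem \ref{equiv} and duality, a morphism $V(M')\to V(M)$ comes from a morphism
$X:\bD(M)\to\bD(M')$. By Lemma \ref{rigid} and Proposition \ref{gamma} (b), the
map $f=X(0)$ satisfies the hypotheses of Proposition \ref{criterion}. So $f$ is
$\Hs$-linear. The morphisms $X$ and $\bD(f)$ have the same constant term, hence
are equal by Lemma \ref{rigid}.

In general, the transition maps in $\varprojlim V(M_i)$ are surjective. This
gives the statement on dimensions, and it gives
\begin{align*}
\Hom(V(M'),V(M))&=\varprojlim_i\varinjlim_j\Hom(V(M'_j),V(M_i))\\
&=\varprojlim_i\varinjlim_j\Hom(M_i,M'_j)=\Hom(M,M').
\end{align*}
A short exact sequence in ${\rm Mod}_{ss}(\Hs)$ is a directed union of finite
dimensional ones, and projective limits of finite groups preserve exactness.
Hence $V$ is exact. The last assertion holds because ${\rm Mod}_{ss}(\cH)$ is a
full subcategory.
\end{pf}

{\bf Remark:} The finiteness of $k$ was needed only on the Galois side. The
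functor $M\mapsto\bD(M)$ on finite dimensional $\sharp$-supersingular modules is
thus fully faithful over every field $k\supset\Fq$. The reconstruction arguments
of \cite{gk} use that $k$ is finite, and the introduction to that paper raises
the question of more general coefficients.

\section{Comparison with the construction via $\Delta(M)$}\label{seccomp}

We recall the functor of \cite{gk}, sections 1.1 and 4. Let $M$ be a finite
dimensional supersingular $\Hs$-module, and write $A=\sum_ct^cA_c$. Let
$k[[t]][\varphi]$ be the twisted polynomial ring with $\varphi t=t^q\varphi$.
Then $\Delta(M)$ is the quotient of $k[[t]][\varphi]\otimes_kM$ by the submodule
generated by $t\otimes M$ and the elements
$$h(x)=1\otimes x-\sum_ct^c\varphi\otimes A_cx\qquad(x\in M).$$
By (\ref{ca}) and footnote \ref{dict}, these are the elements $h(x)$ of
\cite{gk}. The group $\Gamma$ acts semilinearly on $\Delta(M)$, commutes with
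$\varphi$, and acts on $1\otimes M$ through $\rho$. It acts contragrediently on
$\Delta(M)^*=\Hom_k(\Delta(M),k)$.

Define $\psi$ on $k[[t]]$ by
$\psi(\sum_{i=0}^{q-1}t^i\varphi(a_i))=\frac{q}{\pi}a_0+a_{q-1}$. The Frobenius
on $\Delta(M)^*\otimes_{k[[t]]}k((t))$ is determined by the following rule. For
$a\in k[[t]]$ and $\ell,\ell'\in\Delta(M)^*$ one has $a\varphi(\ell)=\ell'$ if
\begin{gather}
\ell'(b\varphi x)=\ell(\psi(ab)x)\qquad\mbox{for all }b\in k[[t]],\
x\in\Delta(M).\label{rule}
\end{gather}
The Galois representation attached to $M$ in \cite{gk} is the image of this
$(\varphi,\Gamma)$-module under ${\bf V}$.

\begin{pro}\label{compare} For finite dimensional $\sharp$-supersingular $M$
there is a natural isomorphism of $(\varphi,\Gamma)$-modules
$\Delta(M)^*\otimes_{k[[t]]}k((t))\cong\bD(M)^{\vee}$.
\end{pro}

\begin{pf} Put $\bD=\bD(M)$ and $\Lambda=M[[t]]$. Identify each summand
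$k[[t]]\varphi^r\otimes M$ of $k[[t]][\varphi]\otimes_kM$ with $\Lambda$. The
quotient by the submodule generated by the $h(x)$ alone is then the inductive
limit of
$$\Lambda\xrightarrow{\ A\ }\Lambda\xrightarrow{\varphi(A)}\Lambda
\xrightarrow{\varphi^2(A)}\cdots.$$
Consider the $k[[t]][\varphi]$-linear map to $\bD$ with
$1\otimes x\mapsto t^{-1}x$. Since
$\varphi_{\bD}(t^{-1}y)=t^{-1}A^{-1}\varphi(y)$, it is given on the $r$-th summand
by $t^{-1}B_r^{-1}$, where $B_r=\varphi^{r-1}(A)\cdots\varphi(A)A$. As $A(0)$ is
nilpotent, $B_r$ tends to $0$. So the map identifies the inductive limit with
$\bD$. The submodule generated by $t\otimes M$ has image $\Lambda$. Therefore
$$\Delta(M)\cong\bD/\Lambda.$$
Here $\gamma\in\Gamma$ corresponds to $\overline{\gamma}\gamma_{\bD}$, as one
sees on the generators $t^{-1}x$.

To dualize we use the residue pairing, as in \cite{col} and \cite{sv}. Let
$\eta=g\,dt$, with $g\in1+tk[[t]]$, be the reduction of the invariant
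differential of the Lubin-Tate group. Over ${\mathcal O}_F$, pullback by $[a]$
multiplies this differential by $a$. Hence $\gamma^*\eta=\overline{\gamma}\eta$
and $g=(1+\frac{q}{\pi}t^{q-1})\varphi(g)$. The second identity gives
\begin{gather}
\res(a\varphi(w)\eta)=\res(\psi(a)w\eta)\qquad(a\in k[[t]],\ w\in k((t))),
\label{resid}
\end{gather}
as one checks for $a=1,t,\ldots,t^{q-1}$. The pairing
$\langle y,x\rangle=\res(y(x)\eta)$ identifies the lattice
$\Hom_{k[[t]]}(\Lambda,k[[t]])$ of $\bD^{\vee}$ with $(\bD/\Lambda)^*$. Residues
are invariant under change of coordinate, so
$\langle\gamma y,\overline{\gamma}\gamma_{\bD}x\rangle=\langle y,x\rangle$. Thus
the $\Gamma$-actions agree. By (\ref{resid}) we have
$\langle a\varphi y,b\varphi_{\bD}x\rangle=\langle y,\psi(ab)x\rangle$. This is
the rule (\ref{rule}), so the Frobenius operators agree as well.
\end{pf}

{\bf Example:} Sections 4 and 5.4 of \cite{gk} state that the functor is exact on
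all supersingular modules over a further covering $\cH^{\sharp\sharp}$ of $\Hs$,
with no condition (\ref{sharp}). The following $\Hs$-module shows that some such
condition is needed.

Take $q=3$ and $d=1$. Let $R=k[x,y]/(xy,\,x^2+y^2)$, with the involution $\sigma$
given by $\sigma(x)=-x$ and $\sigma(y)=y$. On $M=R\oplus R$ put
$$T_s=x+y,\qquad T_{\alpha^{\vee}(-1)}=-1,$$
$$T_{\omega}(r,r')=(r',r),\qquad T_{e^*(-1)}(r,r')=(\sigma r,-\sigma r').$$
Here $T_s^2=e_0=0$, and all relations of $\Hs$ hold. The graded pieces of the
filtration $0\subset x^2M\subset xM\subset(x,y)M\subset M$ are standard
supersingular, so $M$ is supersingular. We have $P_1=1$, $N_0=x$ and $N_1=y$, so
(\ref{sharp}) fails. For $m\in M$,
$$h(m)=1\otimes m+\varphi\otimes T_{\omega}^{-1}xm
+t\varphi\otimes T_{\omega}^{-1}(1+y)m.$$
The submodule generated by $t\otimes M$ contains $t^3\varphi\otimes M$, and
modulo this submodule we find
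$$h(x^2m)-t\,h(xm)+t^2h(m)\equiv1\otimes x^2m.$$
Thus the inclusion $x^2M\to M$ induces the zero map $\Delta(x^2M)\to\Delta(M)$.
But $\Delta(x^2M)^*\otimes_{k[[t]]}k((t))$ has dimension $2$ by Proposition
\ref{compare}. So the functor is not exact on this larger category.

\begin{thebibliography}{99}

\bibitem{abe}{\it N. Abe}, Extension between simple modules of pro-$p$-Iwahori
Hecke algebras, arXiv:1705.00728.

\bibitem{blz}{\it L. Berger, H. Li, H. J. Zhu}, Construction of some families of
$2$-dimensional crystalline representations, Math. Ann. {\bf 329} (2004),
365--377.

\bibitem{col}{\it P. Colmez}, $(\varphi,\Gamma)$-modules et repr\'esentations du
mirabolique de ${\rm GL}_2({\mathbb Q}_p)$, Ast\'erisque {\bf 330} (2010),
61--153.

\bibitem{dupre}{\it N. Dupr\'e}, Pro-$p$ Iwahori-Hecke modules in semisimple rank
one and singularity categories, arXiv:2604.11235.

\bibitem{fay}{\it M. Fayers}, $0$-Hecke algebras of finite Coxeter groups, J. Pure
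Appl. Algebra {\bf 199} (2005), 27--41.

\bibitem{fon}{\it J.-M. Fontaine}, Repr\'esentations $p$-adiques des corps locaux
I, in: The Grothendieck Festschrift II, Progr. Math. {\bf 87}, Birkh\"auser
(1990), 249--309.

\bibitem{fl}{\it J.-M. Fontaine, G. Laffaille}, Construction de repr\'esentations
$p$-adiques, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 547--608.

\bibitem{gkduke}{\it E. Grosse-Kl\"onne}, From pro-$p$ Iwahori-Hecke modules to
$(\varphi,\Gamma)$-modules I, Duke Math. J. {\bf 165} (2016), 1529--1595.

\bibitem{gk}{\it E. Grosse-Kl\"onne}, Supersingular Hecke modules as Galois
representations, Algebra Number Theory {\bf 14} (2020), 67--118. We refer to the
text of arXiv:1803.02616.

\bibitem{kr}{\it M. Kisin, W. Ren}, Galois representations and Lubin-Tate groups,
Doc. Math. {\bf 14} (2009), 441--461.

\bibitem{ps19}{\it C. P\'epin, T. Schmidt}, Irreducible mod $p$ Lubin-Tate
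$(\varphi,\Gamma)$-modules, arXiv:1911.11820.

\bibitem{ps23}{\it C. P\'epin, T. Schmidt}, Lubin-Tate moduli space of semisimple
mod $p$ Galois representations for ${\rm GL}_2$ and Hecke modules,
arXiv:2306.11863.

\bibitem{schmidt}{\it T. Schmidt}, Pro-$p$ Iwahori Hecke algebras and the dual
Vinberg monoid, arXiv:2602.02209.

\bibitem{sch}{\it P. Schneider}, Galois representations and
$(\varphi,\Gamma)$-modules, Cambridge Studies in Advanced Mathematics, Cambridge
University Press (2017).

\bibitem{sv}{\it P. Schneider, O. Venjakob}, Coates-Wiles homomorphisms and
Iwasawa cohomology for Lubin-Tate extensions, Springer Proc. Math. Stat.
{\bf 188} (2016), 401--468.

\bibitem{vig}{\it M.-F. Vign\'eras}, Pro-$p$-Iwahori Hecke ring and supersingular
$\overline{\mathbb F}_p$-representations, Math. Ann. {\bf 331} (2005), 523--556;
erratum, {\bf 333} (2005), 699--701.

\bibitem{wach}{\it N. Wach}, Repr\'esentations cristallines de torsion, Compositio
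Math. {\bf 108} (1997), 185--240.

\end{thebibliography}
\end{document}
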